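\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\sang}[1]{\langle #1 \rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\vec{1}}

\title{Counting Subset Sums with Least Representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\vec{w}\in\mb{R}^n$, and suppose that at least $2^{-\epsilon n}\cdot 2^n$ subsets of its coordinates share the same sum. Jain, Sah, and Sawhney proved that $\vec{w}$ then has at most $2^{O(\sqrt{\epsilon}n)}$ distinct subset sums. We give a self-contained proof of their theorem which consists of one application of the pigeonhole principle and a dimension count. A separate one-page argument improves the bound to $2^{10\epsilon n}$, which is optimal up to the constant $10$.
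\end{abstract}

\section{Introduction}\label{sec:introduction}

For $\vec{w}=(w_1,\dots,w_n)\in\mb{R}^n$, write
\[
\mc{R}(\vec{w})=\{\sang{\vec{w},\vec{\xi}}:\vec{\xi}\in\{0,1\}^n\},
\qquad
\rho(\vec{w})=\max_{\tau\in\mb{R}}\,2^{-n}\,\#\{\vec{\xi}\in\{0,1\}^n:\sang{\vec{w},\vec{\xi}}=\tau\}
\]
for the set of subset sums and the probability of the most popular one. Trivially $|\mc{R}(\vec{w})|\ge 1/\rho(\vec{w})$. This note concerns inequalities in the opposite direction.

\begin{question}
For which $\delta(\epsilon)$ does $\rho(\vec{w})\ge\exp(-\epsilon n)$ force $|\mc{R}(\vec{w})|\le\exp(\delta(\epsilon)n)$?
\end{question}

Nederlof, Pawlewicz, Swennenhuis, and W\k{e}grzycki \cite{NPSW} showed that one may take $\delta(\epsilon)\to0$ as $\epsilon\to0$. Jain, Sah, and Sawhney \cite[Theorem~1.2]{JSS} obtained $\delta(\epsilon)=O(\sqrt{\epsilon})$ for $n\ge\epsilon^{-1/2}$, using iterated sumsets, a change of measure, and moment estimates for binomial likelihood ratios. Our main purpose is to give a short proof of their theorem. It yields an explicit constant and needs no assumption on $n$.

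\begin{theorem}\label{thm:main}
Let $\epsilon>0$ and $n\ge1$. If $\vec{w}\in\mb{R}^n$ has $\rho(\vec{w})\ge\exp(-\epsilon n)$, then
\[
|\mc{R}(\vec{w})|\le\exp(2\epsilon^{1/2}n).
\]
\end{theorem}

The entire proof is in Section~\ref{sec:proof}.

The closest earlier argument that we know is due to Bedert \cite[Proposition~1]{Bed}, who was studying a different problem. He proved that $|\mc{R}(\vec{w})|\le\binom{n}{D}\binom{n+D}{D}$, where $D$ is the largest number of coordinates of $\vec{w}$ whose subset sums are all distinct. Since $\rho(\vec{w})\le2^{-D}$, this already implies $\delta(\epsilon)=O(\epsilon\log(1/\epsilon))$ for small $\epsilon$, although we have not seen the consequence stated. Bedert rewrites each subset sum with nonnegative integer coefficients, compresses the support while controlling the total of the coefficients, and then counts supports and coefficients separately. Our proof of Theorem~\ref{thm:main} stays inside $\{0,1\}^n$ and needs neither the rewriting nor the two-stage count.

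It is conjectured in \cite{JSS} that $\delta(\epsilon)=2\epsilon$ is admissible. With a little more work, we prove this up to the value of the constant.

\begin{theorem}\label{thm:linear}
Every $\vec{w}\in\mb{R}^n$ satisfies $|\mc{R}(\vec{w})|\le\rho(\vec{w})^{-10}$.
\end{theorem}

The vector $(1,\dots,1)$ shows that the exponent cannot be taken below $2$; we do not determine its best value. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}, and plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Application to bin packing}
For a fixed number $m$ of bins, the randomized algorithm of \cite{NPSW} solves bin packing with $n$ items in time $2^{(1-\sigma(m))n}n^{O(1)}$. Up to logarithmic factors, \cite[Corollary~1.3]{JSS} gives $\sigma(m)=\Omega(m^{-12})$, and the remark following it explains that a bound $\delta(\epsilon)=O(\epsilon)$ would give $\sigma(m)=\Omega(m^{-6})$. Theorem~\ref{thm:linear} supplies such a bound. We do not repeat the runtime analysis here.

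\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $\mb{N}=\{0,1,2,\dots\}$. The indicator vector of $S\subseteq[n]$ is $\one_S$, and $\one=\one_{[n]}$. A vector $\vec{u}$ \emph{precedes} $\vec{v}$ lexicographically if the first nonzero coordinate of $\vec{v}-\vec{u}$ is positive. This order is invariant under translation. Logarithms without a subscript are natural.

\subsection{Outline of the proof}
As in \cite{AKKN,NPSW,JSS}, we compare a set $A$ containing one representative of each subset sum with the set $B$ of all representatives of the most popular sum. In those papers $A$ is arbitrary. We take the lexicographically least representatives instead. Since $B$ is large, every set of more than $\log_2(1/\rho(\vec{w}))$ coordinates carries two patterns with equal sums, and the later of these patterns never occurs in $A$. A family that misses a pattern on every large set of coordinates is small. This last step is the Sauer--Shelah lemma \cite{Sau,She}, and we include its standard polynomial proof (see \cite{Smo}).

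For Theorem~\ref{thm:linear} we allow nonnegative integer coefficients, as Bedert does, and choose representatives of least cost. The costs come from applying Jensen's inequality to a Fourier integral of the kind used by Hal\'asz \cite{Hal}. Least representatives are themselves a familiar device; see \cite{NR} for sumsets, and \cite{ES} for a related pigeonhole exchange in integer programming.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The theorem is a numerical consequence of the following bound.

\begin{lemma}\label{lem:count}
Let $\vec{w}\in\mb{R}^n$ and $d=\lfloor\log_2(1/\rho(\vec{w}))\rfloor$. Then $|\mc{R}(\vec{w})|\le\sum_{j=0}^{d}\binom{n}{j}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\epsilon^{1/2}$. We may assume $t\le1$, since $|\mc{R}(\vec{w})|\le2^n$. Using $d\le t^2n/\log2$ and $\log(1/t)\le1/(et)\le(\log2)/t$, we get
\[
|\mc{R}(\vec{w})|\le\sum_{j=0}^{d}\binom{n}{j}\le t^{-d}(1+t)^n\le\exp\big(d\log(1/t)+tn\big)\le\exp(2tn).\qedhere
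\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $A\subseteq\{0,1\}^n$ consist of the lexicographically least representative of each subset sum, so that $|A|=|\mc{R}(\vec{w})|$. Let $B\subseteq\{0,1\}^n$ consist of all representatives of a most popular sum, so that $|B|=\rho(\vec{w})2^n>2^{n-d-1}$.

Consider any $S\subseteq[n]$ with $|S|>d$. As $|B|>2^{n-|S|}$, two distinct vectors $\vec{b},\vec{c}\in B$ agree outside $S$; say $\vec{b}$ precedes $\vec{c}$. No $\vec{a}\in A$ agrees with $\vec{c}$ on $S$, for otherwise $\vec{a}-\vec{c}+\vec{b}$ would lie in $\{0,1\}^n$, have the same sum as $\vec{a}$, and precede $\vec{a}$. In other words,
\[
\prod_{i\in S}(x_i+c_i-1)=0\qquad\text{for every }\vec{x}\in A.
\]
Thus, as a function on $A$, the monomial $\prod_{i\in S}x_i$ is a linear combination of multilinear monomials of lower degree. The multilinear monomials span all real functions on $A$, so by induction on the degree, those of degree at most $d$ already do. Comparing dimensions gives $|A|\le\sum_{j=0}^{d}\binom{n}{j}$.
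\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Zero coordinates affect neither $\rho(\vec{w})$ nor $\mc{R}(\vec{w})$, and the case $\vec{w}=\vec{0}$ is trivial, so assume that every $w_i$ is nonzero. The group generated by the $w_i$ is isomorphic to some $\mb{Z}^r$, and we regard them as elements of $\mb{Z}^r$. We continue to write $\sang{\vec{w},\vec{m}}=\sum_i m_iw_i$.

For $\vec{m}\in\mb{N}^n$, let $\vec{\eta},\vec{\eta}\,'$ be independent vectors with independent coordinates $\eta_i,\eta_i'\sim\operatorname{Bin}(m_i,1/2)$. Define the collision probability
\[
q(\vec{m})=\mb{P}\big[\sang{\vec{w},\vec{\eta}}=\sang{\vec{w},\vec{\eta}\,'}\big]
=\int_{[0,1]^r}\prod_{i=1}^n\cos^{2m_i}(\pi\,\theta\cdot w_i)\,d\theta,
\]
where the second equality is Fourier inversion. Set $q=q(\one)$, and note that $q\ge\rho(\vec{w})^2$. We postpone the proof of the following lemma to the end of the section.

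\begin{lemma}\label{lem:cost}
There is a vector $\vec{\lambda}\in(0,\infty)^n$ such that $q(\vec{m})\ge q$ for all $\vec{m}\in\mb{N}^n$ with $\sang{\vec{\lambda},\vec{m}}\le\sang{\vec{\lambda},\one}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Order $\mb{N}^n$ by the cost $\sang{\vec{\lambda},\vec{m}}$, breaking ties lexicographically. This order is invariant under translation, and each vector has finitely many predecessors. Call $\vec{m}$ \emph{least} if it comes first among the vectors in $\mb{N}^n$ with the same sum $\sang{\vec{w},\vec{m}}$. Distinct least vectors have distinct sums. Moreover, if $\vec{m}$ is least, then so is every $\vec{k}\in\mb{N}^n$ with $\vec{k}\le\vec{m}$ coordinatewise. Indeed, an earlier $\vec{k}'$ with the same sum as $\vec{k}$ would give an earlier vector $\vec{m}-\vec{k}+\vec{k}'$ with the same sum as $\vec{m}$.

Let $M$ be the set of least vectors whose sums lie in $\mc{R}(\vec{w})$, so that $|M|=|\mc{R}(\vec{w})|$. Each $\vec{m}\in M$ costs no more than some vector in $\{0,1\}^n$, so Lemma~\ref{lem:cost} applies to it. The vectors $\vec{\eta},\vec{\eta}\,'\le\vec{m}$ in the definition of $q(\vec{m})$ are least, so their sums agree only when $\vec{\eta}=\vec{\eta}\,'$. Hence
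\begin{equation}\label{eqn:box}
q\le q(\vec{m})=\prod_{i=1}^n\binom{2m_i}{m_i}4^{-m_i}\le\prod_{i=1}^n(2m_i+1)^{-1/2},
\end{equation}
where we used $\binom{2j}{j}^2 16^{-j}=\prod_{\ell=1}^{j}\big(\frac{2\ell-1}{2\ell}\big)^2\le\prod_{\ell=1}^{j}\frac{2\ell-1}{2\ell+1}=\frac{1}{2j+1}$.

Next, let $\mc{S}$ be the family of supports of vectors in $M$, and let $\vec{\xi},\vec{\xi}\,'$ be independent and uniform on $\{0,1\}^n$. For $S\in\mc{S}$, requiring $(\xi_i,\xi_i')=(1,0)$ for all $i\in S$ and a collision on the remaining coordinates shows that
\[
\mb{P}\big[\sang{\vec{w},\vec{\xi}-\vec{\xi}\,'}=\sang{\vec{w},\one_S}\big]\ge4^{-|S|}\,q(\one-\one_S)\ge4^{-|S|}q,
\]
again by Lemma~\ref{lem:cost}. The vectors $\one_S$ with $S\in\mc{S}$ are least, so these events are disjoint. Therefore
\begin{equation}\label{eqn:supports}
\sum_{S\in\mc{S}}4^{-|S|}\le q^{-1}.
\end{equation}

Now sum the fourth power of \eqref{eqn:box} over $M$, grouping the vectors by support. Since $\sum_{j\ge1}(2j+1)^{-2}\le\sum_{j\ge1}\frac{1}{4j(j+1)}=\frac14$, it follows from \eqref{eqn:supports} that
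\[
|M|\,q^4\le\sum_{\vec{m}\in M}\prod_{i=1}^n(2m_i+1)^{-2}
\le\sum_{S\in\mc{S}}\bigg(\sum_{j\ge1}(2j+1)^{-2}\bigg)^{|S|}\le q^{-1}.
\]
Thus $|\mc{R}(\vec{w})|\le q^{-5}\le\rho(\vec{w})^{-10}$.
\end{proof}

It remains to construct the costs.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $f_i(\theta)=\cos^2(\pi\,\theta\cdot w_i)$. Since $w_i\ne0$, we have $0<f_i<1$ almost everywhere. Sample $\theta\in[0,1]^r$ with the probability density $q^{-1}\prod_if_i$, and put $\lambda_i=\mb{E}\log(1/f_i)>0$. This is finite because $x\log(1/x)$ is bounded on $(0,1)$. By Jensen's inequality,
\[
\frac{q(\vec{m})}{q}=\mb{E}\prod_{i=1}^nf_i^{\,m_i-1}\ge\exp\big(\sang{\vec{\lambda},\one}-\sang{\vec{\lambda},\vec{m}}\big)\ge1.\qedhere
\]
\end{proof}

\end{document}
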